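# The tree property and club stationary reflection can be indestructible under all $\kappa^+$-cc forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa=\kappa^{<\kappa}$. From a weakly compact cardinal above $\kappa$ we construct models in which the tree property and club stationary reflection hold at $\kappa^{++}$ and continue to hold after every $\kappa^+$-cc forcing. Approachability at $\kappa^{++}$ can be made to hold in all these extensions, or to fail in all of them. From a supercompact cardinal we obtain the same for the super tree property. In particular, it is consistent that no ccc extension contains an $\aleph_2$-Aronszajn tree.

## 1. Introduction

Let $\lambda=\kappa^{++}$. We consider four principles.

- $\mathsf{TP}(\lambda)$: every tree of height $\lambda$ with levels of size $<\lambda$ has a cofinal branch.
- $\mathsf{CSR}(\lambda)$: for every stationary $S\subseteq\lambda\cap\mathrm{cof}(\le\kappa)$ there is a club $C\subseteq\lambda$ such that $S\cap\delta$ is stationary for all $\delta\in C\cap\mathrm{cof}(\kappa^+)$.
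- $\mathsf{AP}(\lambda)$: there is a sequence $\vec a=\langle a_\xi:\xi<\lambda\rangle$ of bounded subsets of $\lambda$ for which club many $\delta$ are *approachable*. This means that some cofinal $e\subseteq\delta$ of order type $\mathrm{cf}(\delta)$ has all its proper initial segments in $\{a_\xi:\xi<\delta\}$.
- $\mathsf{ITP}(\lambda)$: suppose $\mu\ge\lambda$ and $d_x\subseteq x$ for $x\in P_\lambda\mu$. Suppose the list is *thin*, meaning that $|\{d_y\cap x:y\supseteq x\}|<\lambda$ for club many $x$. Then for some $b\subseteq\mu$ the set $\{x:b\cap x=d_x\}$ is stationary.

### Previous results

From a weakly compact cardinal, Mitchell and Silver obtained $\mathsf{TP}(\kappa^{++})$ [Mi], and Magidor obtained $\mathsf{CSR}(\kappa^{++})$ [Ma]. Gilton, Levine and Stejskalová [GLS, Theorems 1.1 and 1.2] obtained both together, with either $\mathsf{AP}(\kappa^{++})$ or its negation. They also showed that these conclusions survive adding Cohen subsets of $\kappa$. Gilton and Stejskalová [GS] obtained the same combinations for singular $\kappa$ using Prikry-type forcings.

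The known results on preservation by $\kappa^+$-cc forcing are as follows.

- **Tree property.** In Mitchell's model, $\mathsf{TP}(\aleph_2)$ is preserved by Cohen forcing and by ccc posets of size $\aleph_1$ (Unger [U1]). In Mitchell's model for general $\kappa$, $\mathsf{TP}(\kappa^{++})$ is preserved by the $\kappa^+$-cc posets that belong to the intermediate Cohen extension (Honzik–Stejskalová [HS1]). Under PFA, Cohen forcing preserves $\mathsf{TP}(\aleph_2)$ and even the guessing model property [HLS].
- **Club stationary reflection.** It is preserved by Cohen forcing at $\kappa$ [HS2], and by posets that are both $\kappa^+$-cc and $\kappa^+$-linked [GS].
- **Failure of approachability.** It is preserved by strongly $\kappa$-centered posets [GK]. It is preserved by all $\kappa^+$-cc posets when it is witnessed by a disjoint stationary sequence ([Kr]; see [Ho]). So, taken alone, the approachability clause of our theorem is not new for $\kappa=\omega$.

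Whether $\mathsf{TP}(\aleph_2)$ can be preserved by *all* ccc forcings, under any large cardinal hypothesis, is recorded as open by Lambie-Hanson and Stejskalová in March 2026 [LS, Introduction]. They cite [U1] and [HS1] as the best partial results.

### The new result

**Main Theorem.** Suppose $\kappa=\kappa^{<\kappa}$ is regular, $\lambda>\kappa$ is weakly compact, and $2^\lambda=\lambda^+$. There are forcing extensions $W_+$ and $W_-$, preserving all cardinals outside $(\kappa^+,\lambda)$ and satisfying $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^{++}=\lambda$, such that:

1. every $\kappa^+$-cc extension of $W_+$ satisfies $\mathsf{TP}(\lambda)+\mathsf{CSR}(\lambda)+\mathsf{AP}(\lambda)$;
2. every $\kappa^+$-cc extension of $W_-$ satisfies $\mathsf{TP}(\lambda)+\mathsf{CSR}(\lambda)+\neg\mathsf{AP}(\lambda)$;
3. if $\lambda$ is supercompact, all these extensions also satisfy $\mathsf{ITP}(\lambda)$.

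There is no restriction on the $\kappa^+$-cc poset, which may also be trivial. The assumption $2^\lambda=\lambda^+$ can be forced without adding subsets of $\lambda$, and hence without disturbing weak compactness.

The large cardinal in (1) and (2) is optimal, since $\mathsf{TP}(\lambda)$ makes $\lambda$ weakly compact in $L$ [Mi]. One cannot replace "$\kappa^+$-cc" by "$\kappa^{++}$-cc", since $\mathrm{Col}(\kappa,\kappa^+)$ adds a special $\lambda$-Aronszajn tree.

**Corollary.** The statement "$\mathsf{TP}(\aleph_2)$ holds in every ccc extension" is equiconsistent with a weakly compact cardinal. From the same hypothesis, Martin's Axiom with arbitrarily large continuum is consistent with $\mathsf{TP}(\aleph_2)+\mathsf{CSR}(\aleph_2)$ and either truth value of $\mathsf{AP}(\aleph_2)$.

### Method

When an embedding $j$ is lifted through Mitchell forcing followed by an arbitrary $\kappa^+$-cc poset $\mathbb Q$, the poset $j(\mathbb Q)$ may depend on the collapsing coordinates. The usual product analysis of the quotient is then unavailable.

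We replace that analysis by Theorem 3.3, which applies to every $\kappa^+$-cc subalgebra of a suitable forcing. Its proof needs a forcing axiom for one tree of size $\kappa^+$. We obtain this axiom by adding a factor $\mathrm{Add}(\kappa^+,\lambda)^V$. Because of this factor, we do not settle the question for Mitchell's original model or for models of PFA.

The construction also uses Abraham's term forcing analysis [Ab], Hamkins's lottery sums [Ham], and Magidor's club-shooting iteration, combined with Mitchell forcing as in [GLS].

## 2. Conventions and quoted facts

Throughout, $\kappa=\kappa^{<\kappa}$ is regular in the ground model. The symbols $\kappa^+$ and $\lambda$ keep their ground model meaning, and "size $\le\kappa$" means "size $<\kappa^+$". A poset is *$\kappa^+$-closed* if decreasing sequences of length $<\kappa^+$ have lower bounds. It is *$\lambda$-distributive* if it adds no sequences of ordinals of length $<\lambda$. Preorders are allowed.

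We use standard facts on lifting embeddings [Cu], together with the following.

**(F1)** (Easton.) If $\mathbb C$ is $\kappa^+$-cc and $U$ is $\kappa^+$-closed, every $\kappa$-sequence of ordinals in an extension by $\mathbb C\times U$ lies in the extension by $\mathbb C$.

**(F2)** (Shelah [Sh]; see also [GLS, §2.2].) If $\nu$ is regular and uncountable, then $\nu^+\cap\mathrm{cof}(<\nu)$ belongs to the approachability ideal $I[\nu^+]$. Consequently its stationary subsets remain stationary after $\nu$-closed forcing, even if $\nu^+$ is collapsed.

**(F3)** Let $\nu$ be regular and uncountable. In a $\nu$-cc extension, every club in an ordinal of cofinality $\ge\nu$ contains a ground model club.

**(F4)** (Unger [U2].) Suppose $\lambda$ is regular and $\mathbb A\times\mathbb A$ is $\lambda$-cc. Let $b$ be a set of ordinals in an extension by $\mathbb A$. If $b\cap x$ is in the ground model for every ground model set $x$ of size $<\lambda$, then $b$ is in the ground model.

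**(F5)** (Hauser [Hau]; see [Cu].) Suppose $\lambda$ is weakly compact and $M$ is transitive, with $\lambda\in M$, $|M|=\lambda$ and ${}^{<\lambda}M\subseteq M$. Then there is an elementary $j:M\to N$ with critical point $\lambda$, where $N$ is transitive, ${}^{<\lambda}N\subseteq N$, and $M,j\in N$.

## 3. A preservation theorem

**Definition 3.1.** A poset $\mathbb D$ is *tame* if for every $d\in\mathbb D$ there are a nonempty $\kappa^+$-closed poset $U$ and an order-preserving map $u\mapsto d_u\le d$ from $U$ to $\mathbb D$ with the following property. For every name $\dot\alpha$ for an ordinal, there are densely many $u\in U$ such that $d_u\Vdash\dot\alpha\in\check x$ for some $x$ of size $\le\kappa$.

By the closure of $U$, names for sets of at most $\kappa$ ordinals can be covered in the same way. Tameness passes to Boolean completions and to the part of a poset below a condition.

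**Lemma 3.2.**

(a) Suppose $\mathbb C$ is $\kappa^+$-cc, $U$ is $\kappa^+$-closed, and $\rho:\mathbb C\times U\to\mathbb R$ is a surjective projection. Then $\mathbb R$ is tame. For $d=\rho(a,f)$, a witness is the map $u\mapsto\rho(a,u)$ on $\{u:u\le f\}$.

(b) An iteration $\mathbb E*\dot{\mathbb R}*\dot{\mathbb Q}$ of a $\kappa^+$-closed, a tame and a $\kappa^+$-cc poset is tame.

*Proof.* (a) Fix $\dot\alpha$ and $u\le f$. The pairs whose image decides $\dot\alpha$ are dense in $\mathbb C\times U$. Recursively choose such pairs $(a_\xi,u_\xi)\le(a,u)$, with the $u_\xi$ decreasing and the $a_\xi$ pairwise incompatible. Continue until the $a_\xi$ form a maximal antichain below $a$, which happens before stage $\kappa^+$. If $v$ is a lower bound of the $u_\xi$, then $\rho(a,v)$ forces $\dot\alpha$ to be one of the decided values.

(b) Given $(e,\dot r)$, take names $\dot U$ and $u\mapsto\dot r_u$ for a witness at $\dot r$. The poset $(\mathbb E{\restriction}e)*\dot U$ is $\kappa^+$-closed. The map $(e',\dot u)\mapsto(e',\dot r_{\dot u})$ is a witness for $\mathbb E*\dot{\mathbb R}$, because $e'$ can be strengthened to decide the covering set.

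For the third factor, keep the coordinate $\dot q$ fixed. By the chain condition, every name for an ordinal is covered by an $\mathbb E*\dot{\mathbb R}$-name for a set of size $\le\kappa$. ∎

We shall use the following axiom.

> **(FA)** There is a tree $\Sigma\subseteq{}^{<\kappa^+}\kappa$ of size $\kappa^+$ with the following properties. It is closed under initial segments and one-step extensions, and each node has extensions in $\Sigma$ of every greater length below $\kappa^+$. For any $\kappa^+$ many dense subsets of $\Sigma$, there is $\varphi:\kappa^+\to\kappa$ whose proper initial segments lie in $\Sigma$ and include a member of each of these sets.

Let $W_1$ be a model, $\mu\geq\lambda$, and $b\subseteq\mu$ a set in an outer model. Say that $b$ is *thinly approximated over $W_1$* if $W_1$ contains a sequence $\langle L_x:x\in\Lambda\rangle$ such that:

- in $W_1$, the family $\Lambda$ is cofinal in $P_\lambda\mu$ and each $L_x$ has size $<\lambda$;
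- $b\cap x\in L_x$ for every $x\in\Lambda$.

By taking restrictions, one may replace $\Lambda$ by any other cofinal family in $W_1$.

**Theorem 3.3.** Suppose $W\models\kappa^{<\kappa}=\kappa$ and $\lambda=(\kappa^{++})^W$. Let $W\subseteq W_1\subseteq W_2$, where $W_1$ is a $\kappa^+$-cc generic extension of $W$ and $W_2$ is a tame generic extension of $W$.

(a) Every stationary subset of $\lambda\cap\mathrm{cof}(\le\kappa)$ in $W_1$ is stationary in $W_2$.

(b) If $W$ satisfies $2^\kappa>\kappa^+$ and (FA), then every $b\in W_2$ that is thinly approximated over $W_1$ belongs to $W_1$.

We may write $W_2=W[J]$ and $W_1=W[J\cap\mathbb B]$, where $J$ is generic for a tame complete Boolean algebra $\mathbb D$ and $\mathbb B$ is a $\kappa^+$-cc complete subalgebra. To see this, take a name $\dot k$ for the generic ultrafilter giving $W_1$, and work below a condition forcing its genericity. Then let $\mathbb B$ be the range of the complete homomorphism $q\mapsto[\![q\in\dot k]\!]$.

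Every monotone $\kappa^+$-sequence in $\mathbb B$ is eventually constant. Both proofs below take place in $W$.

### Proof of Theorem 3.3(a)

Suppose $\mathbb B$ forces that $\dot S\subseteq\lambda\cap\mathrm{cof}(\le\kappa)$ is stationary, while $d>0$ forces that $\dot C$ is a club in $\lambda$ disjoint from $\dot S$. Take $U$ and $u\mapsto d_u$ from tameness. Put
$$Z_u=\{\alpha<\lambda:\exists v\le u\ \ d_v\Vdash\alpha\in\dot C\}.$$

We first show that $S_0=(\lambda\cap\mathrm{cof}(\le\kappa))\setminus Z_u$ is nonstationary. Suppose otherwise, and let $h\ni u$ be $U$-generic. By (F2), $S_0$ is stationary in $W[h]$.

For $\beta<\lambda$, let $F(\beta)<\lambda$ be least such that $d_v\Vdash\dot C\cap(\beta,F(\beta))\ne\emptyset$ for some $v\in h$. This exists by tameness. The function $F$ is nondecreasing and $\mathrm{cf}^{W[h]}(\lambda)>\kappa$, so some limit ordinal $\alpha\in S_0$ is closed under $F$. Take witnesses $v\in h$ for a cofinal set of at most $\kappa$ ordinals $\beta<\alpha$. By closure and genericity they have a common lower bound $w\le u$. Then $d_w\Vdash\alpha\in\dot C$, contradicting $\alpha\notin Z_u$.

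Put $s_\alpha=[\![\alpha\in\dot S]\!]\in\mathbb B$. It follows that $\bigvee_{\alpha\in Z_u}s_\alpha=1$ for every $u$.

We now construct decreasing $u_\xi$ and ordinals $\alpha_\xi$, for $\xi<\kappa^+$, such that
$$d_{u_{\xi+1}}\Vdash\alpha_\xi\in\dot C\qquad\text{and}\qquad s_{\alpha_\xi}\not\le t_\xi:=\bigvee_{\eta<\xi}s_{\alpha_\eta}.$$
At limit stages take lower bounds. At stage $\xi$ we have $d_{u_\xi}\wedge t_\xi=0$, so $t_\xi\ne1$. Hence a suitable $\alpha_\xi\in Z_{u_\xi}$ exists. The $t_\xi$ form a strictly increasing $\kappa^+$-sequence in $\mathbb B$, a contradiction. ∎

For (b) we need a directed form of Kurepa's lemma on narrow trees.

**Lemma 3.4.** Let $\Lambda\subseteq P(\mu)$ be such that every subfamily of size $\le\kappa^+$ has an upper bound in $\Lambda$ under inclusion. For $x\in\Lambda$, let $K_x\subseteq P(x)$ be nonempty and of size $\le\kappa$. Assume that $y\cap x\in K_x$ whenever $x\subseteq x'$ and $y\in K_{x'}$. Then some $z\subseteq\mu$ satisfies $z\cap x\in K_x$ for all $x\in\Lambda$.

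*Proof.* Let $K'_x$ consist of those members of $K_x$ that are restrictions of a member of $K_{x'}$ for every $x'\supseteq x$. By directedness, $K'_x$ is exactly the set of restrictions from $K_{x'}$ for all sufficiently large $x'$. So the $K'_x$ are nonempty, and the restriction maps between them are surjective.

There is $x$ such that $K'_{x'}\to K'_x$ is injective for all $x'\supseteq x$. Otherwise choose increasing $x_\xi$, for $\xi<\kappa^+$, with $K'_{x_{\xi+1}}\to K'_{x_\xi}$ not injective, and let $x^*$ be an upper bound. For each $\xi$, some pair from $K'_{x^*}$ agrees on $x_\xi$ and differs on $x_{\xi+1}$. This gives $\kappa^+$ distinct pairs, which is impossible.

Fix such an $x$ and any $y\in K'_x$. The unique extensions of $y$ cohere, and their union is the required $z$. ∎

### Proof of Theorem 3.3(b)

Suppose $b\subseteq\mu$ is a counterexample, and let $\Lambda=(P_\lambda\mu)^W$. After forcing with $\mathbb B$, this family is still cofinal and satisfies the directedness hypothesis of Lemma 3.4.

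There are $\mathbb B$-names $\tau_{x,i}$ for subsets of $x$, for $x\in\Lambda$ and $i<\kappa^+$, and a condition $d>0$ forcing
$$\dot b\subseteq\mu,\qquad \dot b\notin W[\dot J\cap\mathbb B],\qquad\forall x\in\Lambda\ \exists i<\kappa^+\ \ \dot b\cap x=\tau_{x,i}.$$
Take $U$ and $u\mapsto d_u$ from tameness.

Define $\pi:\mathbb D\to\mathbb B$ by $\pi(e)=\bigwedge\{q\in\mathbb B:e\le q\}$. Then $e\le\pi(e)$, and $\pi(e\wedge q)=\pi(e)\wedge q$ for $q\in\mathbb B$. For a $\mathbb B$-name $\sigma$ for a subset of $x$, put
$$p(u,x,\sigma)=\pi\bigl(d_u\wedge[\![\dot b\cap x=\sigma]\!]\bigr).$$
We have $p(u,x,\sigma)\wedge[\![\sigma=\sigma']\!]\le p(u,x,\sigma')$. Hence there is a $\mathbb B$-name $\dot T^u_x$ for a subset of $P(x)$ such that
$$[\![\sigma\in\dot T^u_x]\!]=p(u,x,\sigma)\quad\text{for all }\sigma.$$
It names the set of values of $\dot b\cap x$ that remain possible below $d_u$ once the $\mathbb B$-generic is known. These names have three properties.

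**(T1)** If $v\le u$, then $\Vdash\dot T^v_x\subseteq\dot T^u_x$. If $x\subseteq x'$, it is forced that members of $\dot T^u_{x'}$ restrict to members of $\dot T^u_x$.

**(T2)** For all $u$ and $x$ there is $i<\kappa^+$ with $p(u,x,\tau_{x,i})>0$.

**(T3)** For all $u$ and $x$ there are $v\le u$ and $I\subseteq\kappa^+$ of size $\le\kappa$ such that $\Vdash\dot T^v_x\subseteq\{\tau_{x,i}:i\in I\}$.

The first two are immediate. For (T3), use tameness to find $v$ and $I$ with $d_v\Vdash\dot b\cap x\in\{\tau_{x,i}:i\in I\}$. Then $d_v\wedge[\![\dot b\cap x=\sigma]\!]$ lies below $\bigvee_{i\in I}[\![\sigma=\tau_{x,i}]\!]$. This join belongs to $\mathbb B$, so it also bounds $p(v,x,\sigma)$.

**Claim 1.** For every $u$ there are $x_u\in\Lambda$ and $u^{(n)}\le u$, for $n<\kappa$, such that $\Vdash\bigcap_{n<\kappa}\dot T^{u^{(n)}}_x=\emptyset$ for all $x\supseteq x_u$.

*Proof.* Let $\dot K_x$ name $\bigcap_{v\le u}\dot T^v_x$. By (T1) and (T3), these sets are forced to be closed under restriction and to have size $\le\kappa$.

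Suppose some $q>0$ in $\mathbb B$ forces them all to be nonempty. By Lemma 3.4 there is a $\mathbb B$-name $\dot z$ for a subset of $\mu$ such that $q\Vdash\forall x\ (\dot z\cap x\in\dot K_x)$. However, $d\Vdash\dot b\ne\dot z$. Apply tameness to a name for a point where they differ. This gives $v\le u$ and $x\in\Lambda$ with $d_v\Vdash\dot b\cap x\ne\dot z\cap x$. Thus $q\le p(v,x,\dot z\cap x)=0$, a contradiction.

So it is forced that some $\dot K_x$ is empty. Emptiness passes to larger $x$, so the chain condition gives a single $x_u$ with $\Vdash\dot K_{x_u}=\emptyset$.

Take $v\le u$ and $I$ as in (T3) for $x_u$. For each $i\in I$,
$$\bigwedge_{w\le u}p(w,x_u,\tau_{x_u,i})=0.$$
By the chain condition, at most $\kappa$ conditions $w$ already give meet $0$. Let the $u^{(n)}$ enumerate $v$ together with these conditions, for all $i\in I$. This proves the claim at $x_u$, and (T1) gives it at larger $x$. ∎

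The next claim improves an empty intersection of $\kappa$ sets to an empty intersection of two. It is the only place where (FA) is used.

**Claim 2.** For every $u$ there are $v,w\le u$ and $x\in\Lambda$ with $\Vdash\dot T^v_x\cap\dot T^w_x=\emptyset$.

*Proof.* Let $\Sigma$ witness (FA). Define $u_s$ for $s\in\Sigma$ by $u_\emptyset=u$ and $u_{s^\frown n}=(u_s)^{(n)}$, taking lower bounds at nodes of limit length. Since $|\Sigma|=\kappa^+$, the set $x=\bigcup_{s\in\Sigma}x_{u_s}$ belongs to $\Lambda$.

Take $v\le u$ and $I$ as in (T3) for this $x$. For $i\in I$ put $q^i_s=p(u_s,x,\tau_{x,i})$. These values decrease as $s$ is extended, and Claim 1 gives $\bigwedge_{n<\kappa}q^i_{s^\frown n}=0$. So if $q^i_s\neq0$, then $q^i_{s^\frown n}<q^i_s$ for some $n$. Therefore, for $i\in I$ and $\xi<\kappa^+$, the set
$$D_{i,\xi}=\{s\in\Sigma:\mathrm{lh}(s)\ge\xi\text{ and }(q^i_s=0\text{ or }q^i_s<q^i_{s\restriction\xi})\}$$
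is dense in $\Sigma$.

Let $\varphi$ be a branch meeting all these sets. For each $i\in I$, the sequence $\langle q^i_{\varphi\restriction\xi}:\xi<\kappa^+\rangle$ is constant from some $\xi_i$ onward. Since $\varphi$ meets $D_{i,\xi_i}$, this constant is $0$.

Choose $\xi<\kappa^+$ above all the $\xi_i$, and let $w=u_{\varphi\restriction\xi}$. It is forced that no $\tau_{x,i}$ with $i\in I$ belongs to $\dot T^w_x$. Hence $\dot T^v_x$ and $\dot T^w_x$ are forced to be disjoint. ∎

We finish with Silver's splitting argument, in the form used in [JS, U1]. By Claim 2 and closure, choose $v_t\in U$ and $y_t\in\Lambda$ for $t\in{}^{<\kappa}2$, with $v_t$ decreasing along branches and
$$\Vdash\dot T^{v_{t^\frown0}}_{y_t}\cap\dot T^{v_{t^\frown1}}_{y_t}=\emptyset.$$
Let $x=\bigcup_ty_t\in\Lambda$. For $r\in{}^\kappa2$, let $v_r$ be a lower bound of the $v_{r\restriction\xi}$. By (T1), the sets $\dot T^{v_r}_x$ are forced to be pairwise disjoint.

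By (T2), choose $i_r<\kappa^+$ with $p(v_r,x,\tau_{x,i_r})>0$. Since $2^\kappa>\kappa^+$, some $i$ equals $i_r$ for at least $\kappa^+$ many $r$. The corresponding values $p(v_r,x,\tau_{x,i})$ form an antichain in $\mathbb B$. This contradicts the $\kappa^+$-cc and proves Theorem 3.3. ∎

## 4. Mixed iterations

For an interval $I$ of ordinals, let $\mathbb C_I$ consist of the partial functions of size $<\kappa$ from
$$\{\gamma\in I:\gamma\text{ is a successor ordinal}\}\times\kappa$$
to $2$, ordered by reverse inclusion. This poset is $\kappa$-closed and $\kappa^+$-cc.

A *mixed iteration* $\langle\mathbb M_\beta:\beta\le\theta\rangle$ is determined by $\mathbb M_\gamma$-names $\dot{\mathbb E}_\gamma$ for $\kappa^+$-closed posets with a greatest element. A condition in $\mathbb M_\beta$ is a pair $(a,f)$ such that:

- $a\in\mathbb C_{[0,\beta)}$;
- $f$ is a function whose domain is a subset of $\beta$ of size $\le\kappa$;
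- each $f(\gamma)$ is an $\mathbb M_\gamma$-name for an element of $\dot{\mathbb E}_\gamma$.

Names are drawn from a set of representatives of least rank modulo forced equality. Missing values of $f$ are read as the greatest element. We put $(a',f')\le(a,f)$ if $a'\supseteq a$ and $(a',f'){\restriction}\gamma\Vdash f'(\gamma)\le f(\gamma)$ for all $\gamma<\beta$.

Let $\eta\le\theta$ and let $K$ be $\mathbb M_\eta$-generic. Let $F\in V$ be the set of second coordinates with domain contained in $[\eta,\theta)$. In $V[K]$ define two posets.

- $\mathbb R$ is the set $\mathbb C_{[\eta,\theta)}\times F$, with $r'\le r$ if $p^\frown r'\le p^\frown r$ for some $p\in K$.
- $U$ is the set $F$, with $f'\le f$ if some $p\in K$ satisfies $p\Vdash_{\mathbb M_\gamma}f'(\gamma)\le f(\gamma)$ for all $\gamma\in[\eta,\theta)$.

The map $p^\frown r\mapsto(p,\check r)$ is a dense embedding of $\mathbb M_\theta$ into $\mathbb M_\eta*\dot{\mathbb R}$. Thus $\mathbb R$ is the quotient forcing. The next lemma is Abraham's analysis in this setting.

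**Lemma 4.1.**

(a) In $V[K]$, the poset $U$ is $\kappa^+$-closed, and the identity is a projection from the product $\mathbb C_{[\eta,\theta)}\times U$ onto $\mathbb R$.

(b) Let $\mathbb A\in V$ be $\kappa^+$-closed. Every $\kappa$-sequence of ordinals in an extension by $\mathbb M_\theta\times\mathbb A$ lies in the extension by the Cohen part $\mathbb C_{[0,\theta)}$.

*Proof.* The identity is order-preserving. Suppose $p\in K$ witnesses $(a',f')\le_{\mathbb R}(a,f)$. Let $f''(\gamma)$ name $f'(\gamma)$ if $(p^\frown(a',f')){\restriction}\gamma$ is in the generic, and $f(\gamma)$ otherwise. Then $f''\le_Uf$. Induction on $\gamma$ gives $p^\frown(a',f'')\le p^\frown(a',f')$. So the identity is a projection.

If $\eta=0$, closure of $U$ follows by choosing names for lower bounds coordinatewise. Now (F1), applied to the closed poset $U\times\mathbb A$, gives (b). In particular, every set of at most $\kappa$ ordinals added by a mixed iteration is covered by such a set in $V$.

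For general $\eta$, take a decreasing sequence $\langle f_i\rangle\in V[K]$ of length $<\kappa^+$. Choose $p\in K$ and $x\in V$ of size $\le\kappa$ such that $p$ forces that $\langle\dot f_i\rangle$ is decreasing, with all domains contained in $x\subseteq[\eta,\theta)$. For $\gamma\in x$, the condition $p$ forces in $\mathbb M_\gamma$ that the interpretations of the $\dot f_i(\gamma)$ decrease in $\dot{\mathbb E}_\gamma$. Let $f(\gamma)$ be a name forced by $p$ to be a lower bound. Any $p'\le p$ in $K$ that decides $\dot f_i$ witnesses $f\le_Uf_i$. ∎

The next lemma will give the failure of approachability. It adapts Mitchell's idea of coding a Cohen generic into a small part of a new sequence.

**Lemma 4.2.** Suppose $\eta<\theta$ is a successor ordinal and $\dot{\mathbb E}_\eta$ is trivial. Let $W'$ be an extension of $V[K]$ with no new $\kappa$-sequences of ordinals, and let $\lambda>\kappa^+$ be regular in $W'$. Then $\mathbb R$ forces the following over $W'$:

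> If $\psi:\kappa^+\to\lambda$ is increasing, continuous and cofinal, and $D\subseteq\kappa^+$ is club, then there is $z\in W'$ with $z\subseteq D$, $|z|\le\kappa$ and $\psi{\restriction}z\notin W'$.

*Proof.* Work in $W'$, where $U$ is still $\kappa^+$-closed. Let $(a,u_0)$ force that $\dot\psi$ and $\dot D$ are as stated.

We first show that for every $u\le u_0$ and $\beta<\lambda$ there are $v\le u$, $i<\kappa^+$ and $\gamma\in(\beta,\lambda)$ with
$$(a,v)\Vdash i\in\dot D\ \wedge\ \dot\psi(i)=\gamma.\tag{$*$}$$
By Lemma 3.2(a), we can bound a name for an ordinal below $\kappa^+$, or below $\lambda$, by strengthening only the second coordinate. So we can choose decreasing $v_n\le u$ and increasing $i_n<\kappa^+$ and $\gamma_n<\lambda$, for $n<\omega$, with $\gamma_0>\beta$ and
$$(a,v_{n+1})\Vdash\dot D\cap(i_n,i_{n+1})\ne\emptyset\ \wedge\ \gamma_n<\dot\psi(i_{n+1})<\gamma_{n+1}.$$
A lower bound of the $v_n$, together with the two suprema, satisfies $(*)$.

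Since $\lambda>\kappa^+$ is regular, below every $u\le u_0$ there are two instances of $(*)$ with the same $i$ and different $\gamma$.

Choose distinct $\zeta_\xi<\kappa$, for $\xi<\kappa$, with $(\eta,\zeta_\xi)\notin\mathrm{dom}(a)$. Let $\dot\epsilon_\xi$ name the Cohen bit at $(\eta,\zeta_\xi)$. We define a decreasing sequence $\langle u_\xi:\xi\le\kappa\rangle$, taking lower bounds at limits.

Given $u_\xi$, choose $v^0,v^1\le u_\xi$ satisfying $(*)$ with the same $i_\xi$ and with values $\gamma^0_\xi\ne\gamma^1_\xi$. At every coordinate $\alpha>\eta$, let $u_{\xi+1}(\alpha)$ name $v^0(\alpha)$ if $\dot\epsilon_\xi=0$, and $v^1(\alpha)$ otherwise. This is an $\mathbb M_\alpha$-name because $\alpha>\eta$. Nothing is needed at coordinate $\eta$, since $\dot{\mathbb E}_\eta$ is trivial.

Then $u_{\xi+1}\le_U u_\xi$. Extending $(a,u_{\xi+1})$ by setting the bit to $\epsilon$ gives a condition below $(a,v^\epsilon)$.

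Let $z=\{i_\xi:\xi<\kappa\}$. The condition $(a,u_\kappa)$ forces $z\subseteq\dot D$. It also forces that $\dot\epsilon_\xi=0$ if and only if $\dot\psi(i_\xi)=\gamma^0_\xi$. The sequence of these bits is not in $W'$, so neither is $\psi{\restriction}z$. ∎

## 5. The models

Assume the hypotheses of the Main Theorem. We treat the cases $+$ and $-$ together.

### The Mitchell forcing

Let $\mathbb M=\mathbb M_\lambda$ be the mixed iteration with the following iterands, for each inaccessible $\delta\in(\kappa,\lambda)$ of $V$.

- $\mathbb E_\delta$ is the lottery sum of all $\kappa^+$-closed posets in $H(\delta^{++})$ of the current model. That is, it is their disjoint union with a new greatest element.
- $\mathbb E_{\delta+1}$ is $\mathrm{Col}(\kappa^+,\delta)$ in case $+$, and is trivial in case $-$.
- $\mathbb E_{\delta+2}$ is $\mathrm{Col}(\kappa^+,\delta)$.

All other iterands are trivial. The proper initial segments of $\mathbb M$ belong to $V_\lambda$, and a $\Delta$-system argument shows that $\mathbb M$ is $\lambda$-cc.

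Let $G$ be $\mathbb M$-generic. By Lemma 4.1(b), cardinals up to $\kappa^+$ are preserved. In $V[G]$ we have
$$\kappa^{<\kappa}=\kappa,\qquad2^\kappa=\kappa^{++}=\lambda=\lambda^{<\lambda},\qquad2^\lambda=\lambda^+.$$

### The extra factor

Let $\Sigma=({}^{<\kappa^+}\kappa)^V$, ordered by extension. It has size $<\lambda$ in $V$, and hence size $\kappa^+$ in $V[G]$. For $I\in V$, let $\mathbb A_I$ be the product of copies of $\Sigma$ indexed by $I$, with supports of size $\le\kappa$, **computed in $V$**. It is $\kappa^+$-closed in $V$. Put $\mathbb A=\mathbb A_\lambda$.

**Lemma 5.1.** In any $\lambda^+$-cc extension of $V$ in which $\kappa^+$ and $\lambda$ are regular, both $\mathbb A_I$ and $\mathbb A_I\times\mathbb A_I$ are $\lambda$-cc.

*Proof.* The square has the form $\mathbb A_{I'}$, so it suffices to treat $\mathbb A_I$. Let $\langle p_\xi:\xi<\lambda\rangle$ be conditions. Their supports are covered by a set of size $\le\lambda$ in $V$, so we may assume $I=\lambda$.

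By Fodor's lemma on $\lambda\cap\mathrm{cof}(\kappa^+)$, there is $\rho<\lambda$ with $p_\xi{\restriction}\xi\in\mathbb A_\rho$ for stationarily many $\xi$. Since $|\mathbb A_\rho|^V<\lambda$, we may assume that these restrictions are equal. Two such conditions $p_\xi,p_{\xi'}$ with $\xi<\xi'$ and $\mathrm{supp}(p_\xi)\subseteq\xi'$ are compatible. ∎

### Shooting clubs

In $V[G]$ we define posets $\mathbb P_\alpha$ for $\alpha\le\lambda^+$, together with $\mathbb P_\beta$-names $\dot X_\beta$ for subsets of $\lambda$. Each $X_\beta$ contains all ordinals below $\lambda$ whose cofinality is not $\kappa^+$.

A condition $p\in\mathbb P_\alpha$ is a function whose domain is a subset of $\alpha$ of size $<\lambda$. For each $\beta\in\mathrm{dom}(p)$ we require that $p(\beta)$ is a closed bounded subset of $\lambda$, that $p{\restriction}\beta\in\mathbb P_\beta$, and that $p{\restriction}\beta\Vdash p(\beta)\subseteq\dot X_\beta$. The order is coordinatewise end-extension.

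The following hold for any such choice of the $\dot X_\beta$.

- For $\beta<\alpha$, $\mathbb P_\beta$ is a regular suborder of $\mathbb P_\alpha$. A generic $H$ restricts to a generic $H_\beta$, and adds a closed unbounded set $C_\beta\subseteq X_\beta$.
- $|\mathbb P_\alpha|\le\lambda$ for $\alpha<\lambda^+$. The poset $\mathbb P_{\lambda^+}$ is $\lambda^+$-cc, by a $\Delta$-system argument.
- A decreasing sequence of length $<\kappa^+$ has a greatest lower bound: take coordinatewise unions and add their suprema. Any new supremum has cofinality $\le\kappa$, so it is allowed. Hence $\mathbb P_\alpha$ is $\kappa^+$-closed, and $\mathbb P_\alpha/H_\beta$ is $\kappa^+$-closed in $V[G][H_\beta]$.

In particular, $\mathbb M*\dot{\mathbb P}_\alpha$ is a mixed iteration of length $\lambda+1$, with the same Cohen part as $\mathbb M$.

We now specify the $X_\beta$.

**Stage $0$.** In case $-$, let $X_0=\lambda$. In case $+$, fix in $V[G]$ an enumeration $\vec a$ of $[\lambda]^{\le\kappa}$ of length $\lambda$. Put $\delta\in\lambda\cap\mathrm{cof}(\kappa^+)$ into $X_0$ if and only if $\delta$ is approachable with respect to $\vec a$.

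**Stage $\beta>0$.** If $\mathbb P_\beta$ is not $\lambda$-distributive, let $X_\beta=\lambda$. We shall see that this never happens.

Otherwise, bookkeeping supplies a $\mathbb P_\beta\times\mathbb A$-name for a subset of $\lambda$. In the extension by $\mathbb P_\beta\times\mathbb A$, this subset may code a pair $(\mathbb Q_\beta,\dot S_\beta)$ such that:

- $\mathbb Q_\beta$ is a $\kappa^+$-cc poset on a subset of $\lambda$;
- $\dot S_\beta$ is a $\mathbb Q_\beta$-name forced to be a stationary subset of $\lambda\cap\mathrm{cof}(\le\kappa)$.

If it does not, use the trivial poset and the set $\lambda\cap\mathrm{cof}(\le\kappa)$. For $\delta<\lambda$ of cofinality $\kappa^+$, define in $V[G][H_\beta]$
$$\delta\in X_\beta\iff\ \Vdash_{\mathbb A*\dot{\mathbb Q}_\beta}\text{“}\dot S_\beta\cap\delta\text{ is stationary in }\delta\text{”}.$$
Since $2^\lambda=\lambda^+$, we can arrange that for every $\alpha<\lambda^+$, each nice $\mathbb P_\alpha\times\mathbb A$-name for a subset of $\lambda$ is considered cofinally often.

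The model $W_+$ or $W_-$ is $V[G][H][g]$, where $H\times g$ is $\mathbb P_{\lambda^+}\times\mathbb A$-generic over $V[G]$.

## 6. Lifting embeddings

Let $\alpha\le\lambda^+$. Call an elementary embedding $j:M\to N$ in $V$ *$\alpha$-suitable* if:

- $M$ and $N$ are transitive models of a sufficiently large finite fragment of ZFC, closed under $<\lambda$-sequences;
- $\mathrm{crit}(j)=\lambda$, $\alpha<j(\lambda)$, and $M,j\in N$;
- $M$ contains the iteration $\mathbb M$, and $M[G]$ contains $\mathbb P_\alpha$ with all the data used at stages below $\alpha$. These objects satisfy their defining descriptions in $M$ and $M[G]$.

For $\alpha<\lambda^+$ such embeddings exist, with $M$ containing any prescribed element of $H(\lambda^+)$. Indeed, the data have names in $H(\lambda^+)$. Take a sufficiently correct $V_\theta$ with $\mathrm{cf}(\theta)>\lambda$. Choose an elementary submodel of size $\lambda$ that is closed under $<\lambda$-sequences and contains $\lambda$, $\mathbb M$ and these names. Apply (F5) to its transitive collapse.

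Fix an $\alpha$-suitable $j$, and let $H$ be $\mathbb P_\alpha$-generic over $V[G]$. The first $\lambda$ stages of $j(\mathbb M)$ form $\mathbb M$, and $\mathbb P_\alpha$ is a summand of the lottery at stage $\lambda$. So $G*H$ determines a generic $K$ for the first $\lambda+1$ stages, with $N[K]=N[G][H]$.

Let $G^*$ be any $j(\mathbb M)$-generic over $V$ extending $K$. Then $j$ lifts to $j:M[G]\to N[G^*]$.

**Lemma 6.1.** Let $\beta\le\alpha$, and assume that $\mathbb P_\beta$ is $\lambda$-distributive. Let $H^*$ be $j(\mathbb P_\beta)$-generic over $V[G^*]$, with $j[H_\beta]\subseteq H^*$. Let $g^*=g\times g'$ be generic over $V[G^*][H^*]$ for $j(\mathbb A)=\mathbb A\times\mathbb A_{[\lambda,j(\lambda))}$. Put
$$V_1=V[G][H_\beta][g],\qquad M_1=M[G][H_\beta][g],\qquad N_1=N[G][H_\beta][g],$$
$$W'=N_1[g'],\qquad N^*=N[G^*][H^*][g^*].$$
Thus $j$ lifts to $j:M_1\to N^*$.

Let $\mathbb Q\in M_1$ be $\kappa^+$-cc in $V_1$. Let $k^*$ be $j(\mathbb Q)$-generic over $V[G^*][H^*][g^*]$, and put $k=j^{-1}[k^*]$. Then:

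(a) If $y\in V_1[g']$ has size $\le\kappa$ there and is a subset of an element of $M_1$, then $y\in M_1$.

(b) $k$ is $\mathbb Q$-generic over both $V_1$ and $W'$, and $j$ lifts to $j:M_1[k]\to N^*[k^*]$.

(c) Every stationary subset of $\lambda\cap\mathrm{cof}(\le\kappa)$ in $N_1[k]$ is stationary in $N^*[k^*]$.

(d) Every set in $N^*[k^*]$ that is thinly approximated over $N_1[k]$ belongs to $N_1[k]$.

*Proof.* (a) Using a bijection in $M_1$, assume that $y$ is a set of ordinals of $M$. By Lemma 4.1(b), $y$ lies in the extension of $V$ by the Cohen part of $G$. It therefore has a nice Cohen name of size $\le\kappa$. This name belongs to $M$ by closure.

(b) We argue as in [HS1]. The map $j{\restriction}\mathbb Q$ belongs to $N^*$ and preserves incompatibility, and $j(\mathbb Q)$ is $\kappa^+$-cc in $N^*$. Hence $\mathbb Q$ is $\kappa^+$-cc in $W'\subseteq N^*$.

By (a), every maximal antichain $Y$ of $\mathbb Q$ in $V_1$ or $W'$ belongs to $M_1$. Since $|Y|\le\kappa$, we have $j(Y)=j[Y]$. So $k$ meets $Y$. As $k$ is upward closed and pairwise compatible, it is generic.

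(c) and (d). We apply Theorem 3.3 to
$$W'\subseteq W'[k]\subseteq N^*[k^*].$$

*The ground model satisfies the hypotheses.* By distributivity and Lemmas 4.1(b) and 5.1, the model $W'$ satisfies $\kappa^{<\kappa}=\kappa$ and $2^\kappa\ge\lambda=\kappa^{++}$.

It also satisfies (FA), witnessed by $\Sigma$. Indeed, $j(\mathbb A)$ is $\lambda$-cc over $N[G][H_\beta]$. So a $\kappa^+$-sequence of dense subsets of $\Sigma$ depends on fewer than $\lambda$ coordinates of $g^*$. Any other coordinate gives a branch meeting all of them.

*The outer extension is tame.* In $N$, the forcing $j(\mathbb M*\dot{\mathbb P}_\beta)$ is a mixed iteration. Let $\mathbb R\in N[G][H]$ be its quotient by $K$. By the product lemma, $N^*[k^*]$ is an extension of $W'$ by
$$(\mathbb P_\alpha/H_\beta)*\dot{\mathbb R}*j(\mathbb Q).$$
By Lemma 4.1(b), $g^*$ adds no $\kappa$-sequences over $N[G][H_\beta]$ or over $N[G][H]$. Thus the first factor is $\kappa^+$-closed in $W'$. Also, in $N[G][H][g^*]$, the poset $\mathbb R$ is still a projection of the product of a $\kappa^+$-cc poset and a $\kappa^+$-closed poset. Lemma 3.2 gives tameness.

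*Removing $g'$.* By (b) and the product lemma, $W'[k]=N_1[k][g']$ is a generic extension of $N_1[k]$ by $\mathbb A_{[\lambda,j(\lambda))}$. The square of this poset is $\lambda$-cc in $V_1[k]$ by Lemma 5.1, and hence in $N_1[k]$.

A stationary set as in (c) therefore remains stationary in $W'[k]$. By Theorem 3.3(a), it is stationary in $N^*[k^*]$.

A set as in (d) is thinly approximated over $W'[k]$, since $\lambda$-cc forcing preserves the cofinality of the indexing family. By Theorem 3.3(b) it belongs to $W'[k]$. By (F4) it belongs to $N_1[k]$. ∎

**Lemma 6.2.** Suppose that $\mathbb P_\beta$ is $\lambda$-distributive for every $\beta<\alpha$. Then $j[H]$ has a lower bound in $j(\mathbb P_\alpha)$.

*Proof.* Define $m\in N[G^*]$ by
$$\mathrm{dom}(m)=j[\alpha],\qquad m(j(\beta))=C_\beta\cup\{\lambda\}.$$
Its domain has size $<j(\lambda)$. For $p\in H$, the condition $j(p)$ has domain $j[\mathrm{dom}(p)]$ and value $p(\beta)$ at $j(\beta)$. So it suffices to show that $m$ is a condition.

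Suppose inductively that $m{\restriction}j(\beta)\in j(\mathbb P_\beta)$, where $\beta<\alpha$. Let $H^*$ be any generic over $V[G^*]$ containing this condition. Then $j[H_\beta]\subseteq H^*$, so $j$ lifts and $C_\beta\subseteq X_\beta=j(X_\beta)\cap\lambda$. We must show that $\lambda\in j(X_\beta)$. Note that $\lambda$ has cofinality $\kappa^+$ in $N[G^*]$.

For $\beta=0$, only case $+$ needs an argument. The collapse at stage $\lambda+1$ is $\kappa^+$-closed over $N[G][H]$. It adds a cofinal subset of $\lambda$ of order type $\kappa^+$ whose proper initial segments lie in $N[G][H]$, and hence in $N[G]$. These segments are enumerated by $\vec a=j(\vec a){\restriction}\lambda$. So $\lambda\in j(X_0)$.

For $\beta>0$, take any $g^*$ and $k^*$ as in Lemma 6.1, with $\mathbb Q=\mathbb Q_\beta$. The interpretation $S$ of $\dot S_\beta$ is stationary in $V_1[k]$, and hence in $N_1[k]$. By Lemma 6.1(c), the set $j(S)\cap\lambda=S$ is stationary in $N^*[k^*]$. The generics were arbitrary, so this is forced by $j(\mathbb A*\dot{\mathbb Q}_\beta)$. Thus $\lambda\in j(X_\beta)$. ∎

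**Lemma 6.3.** For every $\alpha\le\lambda^+$, the poset $\mathbb P_\alpha$ is $\lambda$-distributive in $V[G]$.

*Proof.* We use induction on $\alpha<\lambda^+$. Let $p\in\mathbb P_\alpha$, and let $\langle D_i:i<\kappa^+\rangle$ be dense open sets. Choose an $\alpha$-suitable $j$ with this sequence in $M[G]$, and take $H\ni p$.

The condition $m$ from Lemma 6.2 extends $j(p)$ and belongs to every $j(D_i)$. By elementarity, some extension of $p$ belongs to every $D_i$.

The case $\alpha=\lambda^+$ follows from the $\lambda^+$-cc. ∎

## 7. Proof of the Main Theorem

Let $W=V[G][H][g]$ be either final model. Lemmas 4.1(b), 5.1 and 6.3, together with the chain conditions, give the stated cardinal preservation and arithmetic. They also give $\lambda^\kappa=\lambda$ in $W$.

Every bounded subset of $\lambda$ in $W$ lies in $V[G][g]$. Indeed, it has a nice $\mathbb A$-name of size $<\lambda$ in $V[G][H]$, and this name lies in $V[G]$ by Lemma 6.3.

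We use two observations repeatedly.

**Reduction.** In $W$, let $\dot y$ be a name for a subset of $\lambda$ with respect to a complete $\kappa^+$-cc algebra. The values $[\![\xi\in\dot y]\!]$ generate a complete subalgebra of size at most $\lambda^\kappa=\lambda$. So we may regard $\dot y$ as a name for a regular subforcing $\mathbb Q$ whose underlying set is contained in $\lambda$.

By the $\lambda^+$-cc, both $\mathbb Q$ and $\dot y$ lie in $V_1=V[G][H_\alpha][g]$ for some $\alpha<\lambda^+$. The poset $\mathbb Q$ is $\kappa^+$-cc there. We can choose an $\alpha$-suitable embedding with $\mathbb Q,\dot y\in M_1$.

**Lifting.** Given this embedding and $q_0\in\mathbb Q$, we can realize the situation of Lemma 6.1 with $\beta=\alpha$, the given $H_\alpha$ and $g$, and $q_0\in k$. First force $g'$ over $V_1$. Then force $G^*$, followed by $H^*$ containing the condition from Lemma 6.2. Finally force $k^*\ni j(q_0)$. The product lemma gives the required genericity of $g^*$.

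### Club stationary reflection

Let $W[\ell]$ be a $\kappa^+$-cc extension, and let $S\subseteq\lambda\cap\mathrm{cof}(\le\kappa)$ be stationary there. Choose a name for $S$ that is forced to be such a set. Reduce it to a pair $(\mathbb Q,\dot S)$, and let $k$ be the induced generic on $\mathbb Q$.

For all sufficiently large $\beta$, the model $V[G][H_\beta][g]$ contains this pair and satisfies that $\mathbb Q$ is $\kappa^+$-cc and forces $\dot S$ to be stationary. So the pair is treated at some stage $\beta$.

Let $\delta\in C_\beta\cap\mathrm{cof}(\kappa^+)$. Then $S\cap\delta$ is stationary in $V[G][H_\beta][g][k]$. By (F3), every club in $\delta$ in $W[\ell]$ contains a club from $W$. That club lies in $V[G][g]$, so it meets $S$. Thus $C_\beta$ witnesses club reflection for $S$ in $W[\ell]$.

### The tree property

Suppose some $\kappa^+$-cc extension of $W$ contains a $\lambda$-Aronszajn tree, which we may take to have underlying set $\lambda$. Being Aronszajn is downward absolute. So the reduction gives $V_1$, $\mathbb Q$, $\dot T$, and a condition $q_0$ forcing over $V_1$ that $\dot T$ is such a tree.

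Lift to $j:M_1[k]\to N^*[k^*]$ with $q_0\in k$, and let $T=\dot T^k$. The first $\lambda$ levels of $j(T)$ form $T$. A node on level $\lambda$ of $j(T)$ therefore determines a cofinal branch $b$ of $T$.

For $\delta<\lambda$, the set $b\cap T_{<\delta}$ is the set of predecessors of one of the at most $\kappa^+$ nodes on level $\delta$. The sets $T_{<\delta}$ are cofinal in $P_\lambda\lambda$. So $b$ is thinly approximated over $N_1[k]$. By Lemma 6.1(d), $b\in N_1[k]\subseteq V_1[k]$. This contradicts the choice of $q_0$.

### Approachability in case $+$

Every $\delta\in C_0\cap\mathrm{cof}(\kappa^+)$ is approachable with respect to $\vec a$, and remains so in every $\kappa^+$-cc extension. In that extension, (F2) handles the smaller cofinalities. Since $I[\lambda]$ is an ideal, $\mathsf{AP}(\lambda)$ holds.

### Failure of approachability in case $-$

Suppose some $\kappa^+$-cc extension satisfies $\mathsf{AP}(\lambda)$. Code the sequence $\vec a$, the club, and the witnessing sets $e_\delta$ by one subset of $\lambda$. Reduce and lift as above, so that $M_1[k]$ contains such witnesses.

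The ordinal $\lambda$ belongs to the image of the club and has cofinality $\kappa^+$ in $N^*[k^*]$. Also $j(\vec a){\restriction}\lambda=\vec a$. Hence $N^*[k^*]$ contains a cofinal $e\subseteq\lambda$ of order type $\kappa^+$ whose proper initial segments all lie in $M_1[k]$.

For $i<\kappa^+$, let $\bar e(i)$ be the supremum of the first $i$ elements of $e$. Then $\bar e$ is nondecreasing, continuous and cofinal, and each $\bar e{\restriction}i$ lies in $M_1[k]$.

Choose an increasing continuous cofinal $\psi:\kappa^+\to\lambda$ in $N^*$. The functions $\psi$ and $\bar e$ agree on a club. By (F3), they agree on a club $D\in N^*$.

Here $\beta=\alpha$, so $N^*$ is an extension of $W'$ by the quotient $\mathbb R$ at $\eta=\lambda+1$. In case $-$, the iterand at $\eta$ is trivial. Lemma 4.2, applied over $N$, gives $z\in W'$ with $z\subseteq D$ and $|z|\le\kappa$ such that
$$y:=\psi{\restriction}z\notin W'.$$
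By Lemma 6.1(a), $z\in M_1$. Since $z$ is bounded in $\kappa^+$, we get $y=\bar e{\restriction}z\in M_1[k]$. Write $y=\sigma^k$ with $\sigma\in M_1$.

In $M_1$, let $Y$ be the set of all $y'\in[\lambda\times\lambda]^{\le\kappa}$ such that some condition of $\mathbb Q$ forces $\sigma=\check y'$. The chain condition gives $|Y|\le\kappa$, so $j(Y)=Y$. On the other hand,
$$j(\sigma)^{k^*}=j(y)=y\in N^*.$$
So some condition of $j(\mathbb Q)$ forces $j(\sigma)=\check y$. Therefore $y\in j(Y)=Y\subseteq M_1\subseteq W'$, a contradiction.

This proves parts (1) and (2).

### The super tree property

Now let $\lambda$ be supercompact. Let $\mathbb Q\in W$ be $\kappa^+$-cc. Suppose $q_0$ forces that $\langle d_x:x\in P_\lambda\mu\rangle$ is a thin list witnessing the failure of $\mathsf{ITP}(\lambda)$.

Choose a sufficiently correct $V_\theta$, with $\mathrm{cf}(\theta)>\lambda$ and $\theta$ far above $\mu$ and all relevant names. Take a $|V_\theta|$-supercompactness embedding $j$ with critical point $\lambda$ and $j(\lambda)>|V_\theta|$. Its restriction from $M=V_\theta$ to $N=j(V_\theta)$ is $\lambda^+$-suitable.

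By Lemmas 6.1–6.3, with $\alpha=\beta=\lambda^+$, we can lift to $j:M_1[k]\to N^*[k^*]$ with $q_0\in k$. Here $V_1=W$. The models $M_1[k]\subseteq N_1[k]\subseteq W[k]$ have the same subsets of $\mu$ and of $P_\lambda\mu$. The lifted embedding belongs to $N^*[k^*]$.

Put $x^*=j[\mu]\in j(P_\lambda\mu)$ and
$$b=\{\xi<\mu:j(\xi)\in j(d)_{x^*}\}.$$
Let $L_x=\{d_y\cap x:y\supseteq x\}$. For $x$ in the club witnessing thinness, we have $j(x)=j[x]\subseteq x^*$ and $j(L_x)=j[L_x]$. Hence $j(d)_{x^*}\cap j(x)\in j[L_x]$, which gives $b\cap x\in L_x$.

So $b$ is thinly approximated over $N_1[k]$. By Lemma 6.1(d), $b\in N_1[k]$, and hence $b\in M_1[k]$.

We have $j(b)\cap x^*=j(d)_{x^*}$. Let $C\subseteq P_\lambda\mu$ be any club in $M_1[k]$. In $N^*[k^*]$, the set $j[C]$ is a directed subset of $j(C)$ of size $<j(\lambda)$ with union $x^*$. So $x^*\in j(C)$. By elementarity, some $x\in C$ satisfies $b\cap x=d_x$.

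Thus $\{x:b\cap x=d_x\}$ is stationary in $W[k]$, contradicting the choice of $q_0$. This proves part (3). ∎
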